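# Conservative variance estimation on networks with positive semidefinite kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A variance estimator for a sample mean is expected to be consistent when the observations share a mean, and conservative when they do not. For time series, positive semidefinite kernels provide both properties. For network-dependent data, the usual kernels are indefinite, and the known repairs need extra conditions on the network. We determine when the two properties are compatible, and at what cost. On every finite graph, the minimax risk over all estimators equals the value of a semidefinite program, up to absolute constants. For sparse networks, it tends to zero if and only if deleting a vanishing fraction of the vertices leaves only small components. In particular, no estimator has both properties on a supercritical sparse Erdős–Rényi graph. We also construct rate-optimal kernels for vertex-transitive graphs, graphs of polynomial growth and planar graphs. For time series, the familiar $n^{-2/5}$ limit on positive semidefinite kernels turns out to apply to every conservative estimator.

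## 1 Introduction

Kernel averaging of cross products is the usual way to obtain standard errors from dependent data. It is designed for a constant mean, but is often applied when the means differ, for example because treatment effects vary across units. The variance is then not identified, and one asks, as Neyman (1923) did, that the estimator err on the large side. This article studies the following question: on which networks can one estimator be both consistent under a constant mean and conservative under arbitrary means?

Let $G$ be a known graph on $\{1,\ldots,n\}$ with path distance $\rho_{ij}$. We observe $X_i=\mu_i+Z_i$, where the $\mu_i$ are deterministic and the noise $Z$ has mean zero and covariance matrix $\Gamma$. The target is
$$
v=n\operatorname{var}(\bar X)=n^{-1}\mathbf 1^{\mathsf T}\Gamma\mathbf 1 .
$$
A symmetric matrix $W$, called the kernel, defines the estimator
$$
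\hat v_W=\frac1n\sum_{i,j}W_{ij}(X_i-\bar X)(X_j-\bar X).\tag{1.1}
$$
Slowly varying means can be removed by differencing (Chan, 2022). Arbitrary means cannot. Their contribution to (1.1) is nonnegative if $W$ is positive semidefinite, written $W\succeq0$. Existing choices of $W$ fall into four groups.

1. For time series, the Bartlett and quadratic spectral kernels are positive semidefinite and consistent (Newey and West, 1987; Andrews, 1991). Such kernels converge no faster than $n^{-2/5}$ (Priestley, 1962). That result does not cover nonlinear estimators.
2. On a network, kernels that are functions of $\rho_{ij}$ are consistent under weak conditions (Kojevnikov et al., 2021; Leung, 2022). They need not be positive semidefinite, and they can understate the variance when the means differ (Gao and Ding, 2023).
3. Kojevnikov (2021) obtains $W\succeq0$ from overlaps of neighborhoods, and Gao and Ding (2023) discard the negative eigenvalues of a truncated kernel. Both analyses impose further conditions on the network. Yap (2026) enlarges the estimator to make it conservative.
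4. Cluster estimators always have $W\succeq0$. Leung (2023) ties the validity of cluster methods to the existence of clusters with low conductance. This leaves open whether another method works when such clusters do not exist.

To our knowledge, neither a necessary and sufficient condition nor a lower bound over all estimators was previously available.

This article has three main results. (i) We find the minimax risk on every graph within a factor of 35, and show that an estimator of the form (1.1) attains it within that factor. (ii) We characterize the sparse networks on which this risk vanishes. (iii) We give explicit kernels and matching lower bounds for three families of networks. All proofs are in the Appendix.

Throughout, $J=\mathbf 1\mathbf 1^{\mathsf T}$ and $P=I-J/n$. For symmetric matrices, $\langle A,B\rangle=\operatorname{tr}(AB)$, the Frobenius and operator norms are $\|A\|_F$ and $\|A\|$, and $A=A_+-A_-$ is the decomposition into positive and negative parts. The graph Laplacian $L$ has eigenvalues $0=\lambda_1\le\cdots\le\lambda_n$. We write $B(i,r)=\{j:\rho_{ij}\le r\}$.

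## 2 Motivation

### 2.1 Dependence class and risk

Fix a nondecreasing weight $w:\{0,1,\ldots,\infty\}\to[1,\infty]$ with $w(0)=1$, $w(1)<\infty$ and $w(r)\to w(\infty)=\infty$. With the convention $\infty\cdot0=0$, let
$$
\mathcal D=\Big\{D=D^{\mathsf T}:\ \max_i\sum_jw(\rho_{ij})|D_{ij}|\le1\Big\}.
$$
This set is compact, convex and symmetric about zero. It contains $I$, and $\|D\|\le1$ for all $D\in\mathcal D$.

**Assumption 2.1.** The noise has mean zero and finite fourth moments, $\Gamma\in\mathcal D$, and $\max_{i,j}\sum_{k,l}|\operatorname{cum}(Z_i,Z_j,Z_k,Z_l)|\le1$.

The bound 1 only fixes the scale, and no stationarity is assumed. The weight $w(r)=(1+r)^q$ gives the usual summability condition of order $q$. Taking $w(r)=\infty$ for $r\ge2$ gives the *dependency graph model*, in which only neighbors are correlated.

**Definition 2.1 (Risk).** For any measurable estimator $\hat v$, let
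$$
R_0(\hat v)=\sup_{\mu\ \mathrm{constant}}\ \sup_Z E|\hat v-v|,\qquad
R_1(\hat v)=\sup_{\mu\in\mathbb R^n}\ \sup_Z E(v-\hat v)_+,
$$
where $Z$ ranges over the laws satisfying Assumption 2.1. Put $R=\max(R_0,R_1)$ and $R^*(G)=\inf_{\hat v}R(\hat v)$.

Thus $R_0$ measures accuracy under a constant mean, while $R_1$ penalizes only underestimation. Define the *bias index* of a kernel by
$$
b(W)=\max_{D\in\mathcal D}\frac{\langle J-W,D\rangle}{n}\ \le\ \frac1n\sum_i\max_j\frac{|1-W_{ij}|}{w(\rho_{ij})}.\tag{2.1}
$$

**Proposition 2.1 (Risk of a kernel estimator).** *Let $W$ be symmetric.*

*(i) We have $R_0(\hat v_W)\le b(W)+4\|W\|_F/n$.*

*(ii) If $W\succeq0$, then $R(\hat v_W)\le b(W)+5\|W\|_F/n$ and $R(\hat v_W)\le3R_0(\hat v_W)$.*

*(iii) If $PWP$ has a negative eigenvalue, then $R_1\{\max(\hat v_W,0)\}=1$.*

By part (i), the truncated kernel $W_{ij}=1(\rho_{ij}\le r)$ has $R_0\to0$ on all graphs of bounded degree, provided $r\to\infty$ slowly. By part (iii), setting negative estimates to zero does not make an indefinite kernel conservative.

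### 2.2 Dependence imitated by the means

The difficulty is not confined to kernel estimators.

**Example 2.1 (Expanders).** Let $G$ be connected with maximum degree $\Delta\ge1$, and put $a_\Delta=\Delta\{1+w(1)\}$. Consider two models.

- In the first, $\mu=0$ and $Z\sim\mathrm N(0,L/a_\Delta)$, so $v=0$.
- In the second, the $Z_i$ are independent $\mathrm N(0,\lambda_2/a_\Delta)$, so $v=\lambda_2/a_\Delta$. The means are drawn once from $\mathrm N\{0,(L-\lambda_2P)/a_\Delta\}$.

Both noises satisfy Assumption 2.1, and the centered data have law $\mathrm N(0,L/a_\Delta)$ in both models. On a path, $\lambda_2\asymp n^{-2}$ and the ambiguity is negligible. On a bounded-degree expander, $\lambda_2$ stays away from zero.

## 3 Minimax theory

### 3.1 Optimal risk on a given network

Proposition 2.1 suggests the quantity
$$
\omega(G)=\min_{W\succeq0}\big\{b(W)+\|W\|_F/n\big\}.\tag{3.1}
$$
The minimum is attained because the objective is continuous and coercive.

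**Theorem 3.1 (Minimax risk).** *For every graph $G$ and weight $w$,*
$$
\omega(G)=\max\big\{n^{-1}\mathbf 1^{\mathsf T}D\mathbf 1:\ D\in\mathcal D,\ \|D_+\|_F\le1\big\}\tag{3.2}
$$
*and*
$$
\omega(G)/7\le R^*(G)\le5\,\omega(G).
$$
*The upper bound holds for $\hat v_W$, where $W$ is any minimizer in (3.1). Moreover, $R_0(\hat v_W)\ge\omega(G)/21$ for every $W\succeq0$.*

Three remarks follow. (i) Nonlinear estimators improve on (1.1) by at most a constant factor. (ii) The matrix $D$ in (3.2) is a least favorable perturbation of the covariance. The means conceal its negative part, and its positive part is too small to detect. (iii) The last assertion matters even when the mean is known to be constant. A dependent wild bootstrap (Shao, 2010), with multipliers independent of the data, has conditional variance $\hat v_W$, where $W$ is the covariance matrix of the multipliers. Its accuracy is therefore limited by $\omega(G)$.

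Pairing an optimal estimator with a hardest two-point problem by convex duality follows Donoho (1994). Hiding a change of variance behind random means follows Wang et al. (2008).

### 3.2 Consistency

We next consider a sequence of graphs $G_n$, with $w$ fixed.

**Assumption 3.1 (Sparsity).** For each $r$,
$$
\lim_{K\to\infty}\limsup_{n\to\infty}n^{-1}\#\{i:|B(i,r)|>K\}=0 .
$$

This holds, for example, when the degrees are bounded. Call $(G_n)$ *fragmentable* if one can delete $o(n)$ vertices so that the largest remaining component has size $o(n)$.

**Theorem 3.2 (Consistency).** *Under Assumption 3.1, the following are equivalent:*

*(i) $R^*(G_n)\to0$;*

*(ii) there are kernels $W_n\succeq0$ with $R_0(\hat v_{W_n})\to0$;*

*(iii) $(G_n)$ is fragmentable.*

*If they hold, some cluster estimator has $R\to0$.*

*If they fail, there are $c>0$ and a subsequence along which the following holds. Let $\hat v_n$ be any estimators that tend to $1/2$ in probability for independent $\mathrm N(0,1/2)$ data. Then there are deterministic means and Gaussian noises satisfying Assumption 2.1 for which $v\ge1/2+c$ but $\hat v_n\to1/2$ in probability.*

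The criterion does not depend on $w$. When it fails, consistency for white noise alone forces undercoverage elsewhere. Indeed, along the subsequence, the interval $\bar X\pm z(\hat v_n/n)^{1/2}$ covers $\bar\mu$ with limiting probability at most $2\Phi\{z(1+2c)^{-1/2}\}-1$.

Theorem 3.2 is a statistical counterpart of the fact that Poincaré inequalities are the obstruction to embedding graphs coarsely in Hilbert space (Ostrovskii, 2009; Tessera, 2009). Its proof uses the random hyperplanes of Goemans and Williamson (1995).

**Corollary 3.3 (Random graphs).** *Let $G_n$ be the Erdős–Rényi graph with edge probability $\tau/n$. If $\tau\le1$, then $R^*(G_n)\to0$ in probability. If $\tau>1$, there is $c>0$ such that $\operatorname{pr}\{R^*(G_n)\ge c\}\to1$.*

## 4 Optimal kernels

### 4.1 The quadratic spectral kernel of a graph

Let $\lambda_*\in(0,1]$ be the unique solution of $\sum_j(\lambda_*-\lambda_j)_+^2=1$, and define
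$$
W^{\mathrm{qs}}=\frac{n\,(\lambda_*I-L)_+}{\operatorname{tr}(\lambda_*I-L)_+}.
$$
On a cycle, this is a discrete version of the quadratic spectral window of Priestley (1962).

**Theorem 4.1 (Spectral formula).** *If $G$ has maximum degree $\Delta\ge1$, then $\omega(G)\ge\lambda_*/a_\Delta$. If $G$ is also vertex-transitive and $w(r)\ge r^2$ for all $r$, then $\omega(G)\le2\lambda_*$ and $R(\hat v_{W^{\mathrm{qs}}})\le6\lambda_*$.*

**Example 4.1 (Time series and lattices).** Let $G$ be the grid $\{1,\ldots,m\}^d$, with $m\ge3$ and $n=m^d$, and let $w(r)\ge r^2$. The grid is a spanning subgraph of the discrete torus, so its value of $\omega$ is at most that of the torus.

The two Laplacians have eigenvalues $\sum_{l}4\sin^2\{\pi k_l/(2m)\}$ and $\sum_{l}4\sin^2(\pi k_l/m)$, where $0\le k_l<m$. For $0<\lambda\le1$, each has of order $(1+m\lambda^{1/2})^d$ eigenvalues below $\lambda$. Hence $\lambda_*\asymp n^{-2/(4+d)}$ for both, and
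$$
R^*(G)\asymp n^{-2/(4+d)}.
$$
For $d=1$ this is $n^{-2/5}$, even for a series whose autocovariances vanish beyond lag one. For such a series, Proposition 2.1(i) gives $R_0=O(n^{-1/2})$ if conservativeness is not required.

### 4.2 Networks of polynomial growth

For a bandwidth $\ell\ge2$, define vectors $e_i\in\mathbb R^n$ and a kernel by
$$
e_i(k)=\exp(-\rho_{ik}/\ell),\qquad W^{\exp}_{ij}=\frac{e_i^{\mathsf T}e_j}{\|e_i\|\,\|e_j\|}.
$$
This replaces the neighborhood indicators of Kojevnikov (2021) by exponential weights, a device familiar in coarse geometry; see, e.g., Tessera (2008). The kernel is flat to second order on every graph: $0\le1-W^{\exp}_{ij}\le\rho_{ij}^2/(2\ell^2)$.

**Theorem 4.2 (Polynomial growth).** *Fix $d>1$ and $C_0\ge12$. Let $\mathcal G_n$ be the set of graphs on $n$ vertices with $|B(i,r)|\le C_0(1+r)^d$ for all $i$ and $r$. Suppose that either $0<s<2$ and $w(r)=(1+r)^s$, or $s=2$ and $w(r)\ge r^2$. Then*
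$$
\sup_{G\in\mathcal G_n}R^*(G)\asymp\left\{\frac{(\log n)^d}{n}\right\}^{s/(2s+d)}.
$$
*The kernel $W^{\exp}$ with $\ell\asymp\{n/(\log n)^d\}^{1/(2s+d)}$ attains this rate uniformly over $\mathcal G_n$.*

For comparison, if $w(r)=(1+r)^q$, the truncated kernel has $R_0=O\{n^{-q/(2q+d)}\}$ on $\mathcal G_n$ for every $q>0$. Conservativeness therefore has two costs. The order $q$ is capped at 2, and a logarithmic factor appears.

### 4.3 Planar and nearest-neighbor networks

Maps and spatial networks need not have polynomial growth. Say that $G$ has a *$p$-ply representation* in $\mathbb R^d$ if there are closed balls $B_i$, with distinct centers $x_i$ and positive radii $r_i$, such that adjacent vertices have intersecting balls and no point is interior to more than $p$ balls.

Every planar graph has a 1-ply representation in $\mathbb R^2$ (Koebe, 1936). The $k$-nearest-neighbor graph of points of $\mathbb R^d$ in general position has a representation whose ply and maximum degree are at most $C_dk$ (Miller et al., 1997).

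Given an integer $m\ge2$, build a kernel in stages. Initially all vertices are active.

1. At stage $k$, choose a smallest closed ball that contains at least $m$ active centers. Denote its center by $c_k$ and its radius by $t_k$.
2. For active $i$, put $\theta_k(i)=(\pi/2)\min\{1,(2-|x_i-c_k|/t_k)_+\}$. Then deactivate the vertices whose centers lie in the ball.
3. When fewer than $m$ vertices are active, run one last stage with $\theta_k(i)=\pi/2$ for all of them.

Set
$$
u_i(k)=\sin\theta_k(i)\prod_{l<k}\cos\theta_l(i)
$$
if $i$ is active at the start of stage $k$, and $u_i(k)=0$ otherwise. Let $W^{\mathrm{geo}}_{ij}=u_i^{\mathsf T}u_j$.

**Theorem 4.3 (Geometric networks).** *Consider the dependency graph model. Suppose that $G$ has maximum degree $\Delta$ and a $p$-ply representation in $\mathbb R^d$, where $d\ge2$. With $m=\max(2,\lceil n^{d/(4+d)}\rceil)$,*
$$
R(\hat v_{W^{\mathrm{geo}}})\le C(d,p,\Delta)\,n^{-2/(4+d)}.
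$$

By Example 4.1, the exponent cannot be improved. In particular, the worst-case minimax rate over planar graphs of maximum degree at most $\Delta$, for fixed $\Delta\ge4$, is exactly $n^{-1/3}$. No regularity of the locations is required.

Test functions built from circle packings come from Spielman and Teng (2007). Choosing them according to local mass is in the spirit of Korevaar (1993) and Kelner et al. (2011). The products of sines and cosines serve to make the diagonal of the kernel exactly one.

## 5 Implementation and scope

By linear programming duality, (3.1) is the semidefinite program
$$
\min_{W\succeq0,\ y}\ \frac1n\Big(\sum_iy_i+\|W\|_F\Big)\quad\text{subject to}\quad y_i+y_j\ge\frac{2|1-W_{ij}|}{w(\rho_{ij})}\quad(i\le j).
$$
It depends only on the network and the weight, so it can be solved before any outcomes are observed. Its value tells the analyst, within absolute constants, how much accuracy is available.

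Two limitations should be noted. The results give the order of the minimax risk, but not its exact constant. Also, the lower bounds concern estimators that use only $X$ and $G$. In a randomized experiment, the observed assignments and their known distribution carry further information, which is not modeled here.

## Appendix A: Theoretical proofs

### A.1 Proof of Proposition 2.1

Let $A=PWP$ and $Q=Z^{\mathsf T}AZ/n$. Under a constant mean, $\hat v_W=Q$.

The matrix $W-A=(J/n)W+PW(J/n)$ is a sum of two matrices of rank at most one, each of norm at most $\|W\|$. Since $\|\Gamma\|\le1$,
$$
|EQ-v|\le b(W)+2\|W\|/n .
$$
Regard the fourth cumulants as a symmetric matrix indexed by pairs. Its absolute row sums are at most one, so its operator norm is at most one. Hence
$$
n^2\operatorname{var}(Q)=2\operatorname{tr}(A\Gamma A\Gamma)+\sum_{i,j,k,l}A_{ij}A_{kl}\operatorname{cum}(Z_i,Z_j,Z_k,Z_l)\le3\|W\|_F^2 .
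$$
This proves (i).

For general means, $\hat v_W=Q+Y+a$, where $Y=2\mu^{\mathsf T}AZ/n$ and $a=\mu^{\mathsf T}A\mu/n$. Suppose $W\succeq0$. Then $a\ge0$ and
$$
EY^2\le4\mu^{\mathsf T}A^2\mu/n^2\le4a\|A\|/n .
$$
If $a=0$, then $Y=0$. Otherwise, the inequality $(x-a)_+\le x^2/(4a)$ gives $E(-Y-a)_+\le\|A\|/n$. Thus
$$
R_1(\hat v_W)\le R_0(\hat v_W)+\|A\|/n,\tag{A.1}
$$
which gives the first bound in (ii).

For the second bound, take $Z\sim\mathrm N(0,I)$. Then $Q=\|A\|T/n+Q'$, where $T\sim\chi_1^2$ is independent of $Q'$. The median $t_0$ of $T$ is below $1/2$, so
$$
\inf_xE|T-x|=1-2E\{T\,1(T<t_0)\}\ge1/2 .
$$
Conditioning on $Q'$ gives $R_0(\hat v_W)\ge\|A\|/(2n)$. Now apply (A.1).

For (iii), take $Z\sim\mathrm N(0,I)$ and $\mu=tx$, where $x^{\mathsf T}Ax<0$. Then $v=1$, while $\hat v_W\to-\infty$ almost surely as $t\to\infty$. Since $v\le1$ throughout the class, the risk equals one. ∎

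### A.2 Proof of Theorem 3.1

The objective in (3.1) is the maximum of
$$
n^{-1}\{\langle J,D\rangle+\langle W,H-D\rangle\}
$$
over $D\in\mathcal D$ and symmetric $H$ with $\|H\|_F\le1$. This expression is affine in $W$ and in $(D,H)$, and the latter ranges over a compact convex set. By the minimax theorem (Sion, 1958), the minimum and maximum can be exchanged.

The infimum of $\langle W,H-D\rangle$ over $W\succeq0$ is zero if $H\succeq D$, and is $-\infty$ otherwise. If $H\succeq D$, then
$$
\|D_+\|_F^2=\langle D_+,D\rangle\le\langle D_+,H\rangle\le\|D_+\|_F .
$$
Conversely, if $\|D_+\|_F\le1$, we may take $H=D_+$. This proves (3.2).

Let $D$ attain (3.2), and write $\omega=\omega(G)$. Define two laws for $X$.

- Under $P_0$, take $\mu=0$ and $Z\sim\mathrm N(0,I/2)$. The target is $v_0=1/2$.
- Under $P_1$, take $Z\sim\mathrm N\{0,(I+D)/2\}$ and, independently, $\mu\sim\mathrm N(0,D_-/2)$. For every value of $\mu$, the target is $v_1=(1+\omega)/2$.

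The matrix $(I+D)/2$ is positive semidefinite because $\|D\|\le1$, and it lies in $\mathcal D$ by convexity. So both noises satisfy Assumption 2.1.

Under $P_1$, we have $X\sim\mathrm N\{0,(I+D_+)/2\}$. If $d_j$ are the eigenvalues of $D_+$, then
$$
\operatorname{KL}(P_1\|P_0)=\frac12\sum_j\{d_j-\log(1+d_j)\}\le\frac14\sum_jd_j^2\le\frac14.\tag{A.2}
$$
By Pinsker's inequality, the total variation distance is below $0.36$.

For every real $x$, $|x-v_0|+(v_1-x)_+\ge\omega/2$. Integrating against the minimum of the two densities gives, for any estimator,
$$
2R(\hat v)\ge E_0|\hat v-v_0|+E_1(v_1-\hat v)_+\ge0.32\,\omega .
$$
Hence $R^*(G)\ge\omega/7$. The remaining assertions follow from Proposition 2.1(ii). ∎

### A.3 Proof of Theorem 3.2

By Theorem 3.1, each of (i) and (ii) is equivalent to $\omega_n=\omega(G_n)\to0$.

*Fragmentability implies $\omega_n\to0$.* Let $S$ be the deleted set. Put $W_{ij}=1$ if $i$ and $j$ lie in the same component of $G_n-S$, and $W_{ij}=0$ otherwise. Then $W\succeq0$ and $\|W\|_F=o(n)$.

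Let $S_r$ be the set of vertices within distance $r$ of $S$. For $i\notin S_r$, the ball $B(i,r)$ lies in the component of $i$. By (2.1),
$$
b(W)\le|S_r|/n+1/w(r+1).
$$
Suppose $i$ is within distance $r$ of $j\in S$ and $|B(i,2r)|\le K$. Then $|B(j,r)|\le K$. Therefore
$$
|S_r|\le K|S|+\#\{i:|B(i,2r)|>K\}.
$$
Assumption 3.1 gives $|S_r|=o(n)$ for each $r$, and hence $b(W)\to0$. By Proposition 2.1, this cluster estimator has $R\to0$.

*The condition $\omega_n\to0$ implies fragmentability.* Let $W$ attain (3.1). Put $\delta=\omega_n^{1/2}$ and $m=\lceil\delta^{-1/8}\rceil$. Taking $D=n^{-1/2}I$ in (3.2) shows that $\delta>0$, and we may assume $\delta<1/2$. Delete three sets of vertices.

(a) Delete the vertices of degree above $m$. There are $o(n)$ of them by Assumption 3.1.

(b) Delete the vertices with $|1-W_{ii}|>\delta$. Testing (2.1) on a diagonal matrix of signs gives $\sum_i|1-W_{ii}|\le n\delta^2$. So there are at most $n\delta$ of them.

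(c) Choose a maximal matching among the edges with $|1-W_{ij}|>\delta$, and delete its vertices. Test (2.1) on the matrix with entries $\operatorname{sign}(1-W_{ij})/w(1)$ on the matching. This shows that at most $w(1)n\delta$ vertices are deleted.

Write $W$ as a Gram matrix, and normalize the vectors of the surviving vertices to unit length. Along a surviving edge, their inner product is at least $(1-\delta)/(1+\delta)\ge1-2\delta$. Since $1-\cos\theta\ge2\theta^2/\pi^2$ on $[0,\pi]$, their angle is at most $\pi\delta^{1/2}$.

Partition these vectors into cells by $m$ independent uniformly random hyperplanes through the origin. One hyperplane separates two vectors at angle $\theta$ with probability $\theta/\pi$. The expected number of surviving edges between different cells is therefore at most $nm^2\delta^{1/2}=o(n)$.

A pair with normalized inner product above $1/2$ has $W_{ij}>1/4$. There are at most $16\|W\|_F^2\le16n^2\omega_n^2$ such ordered pairs. Any other pair shares a cell with probability at most $(2/3)^m$. So the expected sum of the squared cell sizes is $o(n^2)$.

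By Markov's inequality, some partition has both quantities at most three times their expectations. Deleting one endpoint of each edge between cells proves (iii).

*The last assertion.* Choose $c>0$ and a subsequence with $\omega_n\ge2c$, and use the laws $P_0$ and $P_1$ of §A.2. There are $\varepsilon_n\to0$ such that $A_n=\{|\hat v_n-1/2|>\varepsilon_n\}$ has $P_0(A_n)\to0$. By (A.2) and the data processing inequality,
$$
P_1(A_n)\log\{1/P_0(A_n)\}\le1/4+\log2 .
$$
Hence $P_1(A_n)\to0$. Since $P_1$ is a mixture over $\mu$, some deterministic $\mu$ gives $A_n$ probability at most $P_1(A_n)$. For this mean, $v=(1+\omega_n)/2\ge1/2+c$. ∎

### A.4 Proof of Corollary 3.3

If $\tau\le1$, the largest component has size $o_p(n)$. The indicator of lying in the same component is then a kernel $W\succeq0$ with $b(W)=0$ and $\|W\|_F=o_p(n)$.

If $\tau>1$, we use the following result of Krivelevich (2018). There are $\gamma>0$ and $\Delta<\infty$ such that, with probability tending to one, $G_n$ contains a subgraph $H$ with at least $\gamma n$ vertices, maximum degree at most $\Delta$ and vertex expansion at least $\gamma$.

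By Cheeger's inequality, $\lambda_2(H)\ge\kappa$ for a constant $\kappa\in(0,1]$. Let $D=(\kappa I-L_H)/a_\Delta$ on $H$, extended by zero. Then $D\in\mathcal D$, and its only positive eigenvalue is $\kappa/a_\Delta\le1$. By (3.2), $\omega(G_n)\ge\gamma\kappa/a_\Delta$. In both cases, Theorem 3.1 completes the proof. ∎

### A.5 Proof of Theorem 4.1

Since $\lambda_*\le1\le\Delta$, the matrix $D=(\lambda_*I-L)/a_\Delta$ belongs to $\mathcal D$. It has $\|D_+\|_F=1/a_\Delta\le1$ and $\mathbf 1^{\mathsf T}D\mathbf 1/n=\lambda_*/a_\Delta$. The lower bound follows from (3.2).

Let $T=(\lambda_*I-L)_+$ and $W=W^{\mathrm{qs}}$. Since $1=\|T\|_F^2\le\lambda_*\operatorname{tr}T$, we have $\|W\|_F/n\le\lambda_*$.

On a vertex-transitive graph, every function of $L$ has constant diagonal. Hence $W_{ii}=1$ and
$$
\sum_{j:\rho_{ij}=1}(1-W_{ij})=(LW)_{ii}=\operatorname{tr}(LW)/n\le\lambda_* .
$$
Write $W_{ij}=u_i^{\mathsf T}u_j$ with unit vectors $u_i$. Each summand equals $\|u_i-u_j\|^2/2$, so it is nonnegative and at most $\lambda_*$. The triangle inequality along a shortest path gives $0\le1-W_{ij}\le\lambda_*\rho_{ij}^2$. By (2.1), $b(W)\le\lambda_*$. Now apply (3.1) and Proposition 2.1. ∎

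### A.6 Proof of Theorem 4.2

*Upper bound.* Write $W=W^{\exp}$. If $t=\rho_{ij}/\ell$ is finite, then $e^{-t}e_i(k)\le e_j(k)\le e^te_i(k)$ for all $k$. Summing
$$
\{e_j(k)-e^{-t}e_i(k)\}\{e^te_i(k)-e_j(k)\}\ge0
$$
over $k$ gives $2\cosh(t)\,e_i^{\mathsf T}e_j\ge\|e_i\|^2+\|e_j\|^2$. Thus $W_{ij}\ge1/\cosh t\ge1-t^2/2$.

Also $0\le W_{ij}\le1$. So $1-W_{ij}\le(\rho_{ij}/\ell)^s$, and (2.1) gives $b(W)\le\ell^{-s}$.

The growth condition implies $\max_i\sum_k\exp\{-\rho_{ik}/(2\ell)\}\le C\ell^d$. Since $\|e_i\|\ge1$ and $\rho_{ik}+\rho_{jk}\ge(\rho_{ij}+\rho_{ik})/2$,
$$
W_{ij}\le C\ell^d\exp\{-\rho_{ij}/(2\ell)\}.
$$
With $r=4d\ell\log\ell$, it follows that
$$
\sum_jW_{ij}^2\le|B(i,r)|+C\ell^{3d}e^{-r/(2\ell)}\le C(\ell\log\ell)^d .
$$
Proposition 2.1 gives $R(\hat v_W)\le\ell^{-s}+C\{(\ell\log\ell)^d/n\}^{1/2}$. For the stated bandwidth, this is $O(\ell^{-s})$.

*Lower bound.* Take an odd integer $\ell\asymp\{n/(\log n)^d\}^{1/(2s+d)}$. Put
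$$
r_0=(d-1)\ell\log_2\ell,\qquad\sigma=(3\ell-1)/2 .
$$
Let $m$ be the largest even integer with $N=m\sigma\le r_0^d$. Since $d>1$, we have $m\to\infty$ and $N\asymp n\ell^{-2s}$.

There is an absolute constant $\kappa\in(0,1]$ such that, for every large even $m$, some 3-regular graph $H$ on $m$ vertices has $\lambda_2(H)\ge\kappa$ (Friedman, 2008). Replace each edge of $H$ by a path with $\ell$ edges, and call the result $H_\ell$. Assigning each vertex to the nearest original vertex divides $H_\ell$ into $m$ cells of size $\sigma$. Let $G$ consist of $\lfloor n/N\rfloor$ disjoint copies of $H_\ell$, with the remaining vertices isolated.

We first check that $G\in\mathcal G_n$. At most $6\cdot2^{t/\ell}$ non-backtracking walks of length $t$ leave any vertex. So $|B(i,r)|\le1+6r2^{r/\ell}$.

- For $r\le\ell$, this is at most $12(1+r)$.
- For $\ell<r\le r_0$, it is at most $1+6r\ell^{d-1}\le1+6r^d$.
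- For $r>r_0$, we have $|B(i,r)|\le N\le r^d$.

Next we construct a matrix $D_0\in\mathcal D$ on $H_\ell$ such that $D_0\mathbf 1=\beta\mathbf 1$ with $\beta\asymp\ell^{-s}$, and all its other eigenvalues are nonpositive.

If $s<2$, let the columns of $U$ be the normalized indicators of the cells, and put
$$
D_0=\tfrac16(2\ell)^{-s}\,U(\kappa I-L_H)U^{\mathsf T}.
$$
The matrix $U(\kappa I-L_H)U^{\mathsf T}$ has absolute row sums at most 6, and it vanishes at distances above $2\ell-1$. So $D_0\in\mathcal D$. Its spectrum has the required form because $U^{\mathsf T}U=I$.

If $s=2$, we bound the spectral gap of $H_\ell$. For a function $f$ on $H_\ell$, let $\mathcal E$ be the sum of its squared increments over all edges. Let $g$ be its restriction to $H$, with mean $\bar g$, and let $o(x)$ be the original vertex in the cell of $x$. Cauchy–Schwarz along each path gives
$$
\sum_x\{f(x)-g(o(x))\}^2\le\ell^2\mathcal E/2,\qquad g^{\mathsf T}L_Hg\le\ell\mathcal E .
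$$
Therefore
$$
\sum_x\{f(x)-\bar g\}^2\le\ell^2\mathcal E+2\sigma\ell\mathcal E/\kappa\le4\ell^2\mathcal E/\kappa .
$$
So $\lambda_2(H_\ell)\ge\kappa/(4\ell^2)$, and we may take
$$
D_0=\frac{\kappa I/(4\ell^2)-L_{H_\ell}}{3\{1+w(1)\}}.
$$

In either case, let $D$ equal $D_0$ on each copy of $H_\ell$ and zero elsewhere. Then
$$
\|D_+\|_F\le\beta(n/N)^{1/2}=O(1),\qquad\mathbf 1^{\mathsf T}D\mathbf 1/n\ge\beta/2 .
$$
A fixed positive multiple of $D$ is feasible in (3.2). Hence $\omega(G)\ge c\ell^{-s}$, and Theorem 3.1 completes the proof. ∎

### A.7 Proof of Theorem 4.3

Write $W=W^{\mathrm{geo}}$. Each $u_i$ is a unit vector, because $\theta_k(i)=\pi/2$ at the stage when $i$ is deactivated. There are at most $n/m$ stages before the last.

*Variance.* The ball of radius $2t_k$ about $c_k$ can be covered by $9^d$ balls of radius $t_k/2$. By the minimality of $t_k$, it contains at most $9^dm$ active centers. So, for each $k$, at most $9^dm$ of the numbers $u_i(k)$ are nonzero. By Cauchy–Schwarz,
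$$
f^{\mathsf T}Wf=\sum_k\Big\{\sum_iu_i(k)f_i\Big\}^2\le9^dm\sum_if_i^2 .
$$
Hence $\|W\|_F^2\le\|W\|\operatorname{tr}W\le9^dmn$.

*Energy of one stage.* Fix a stage other than the last, with center $c$ and radius $t$. Let $\chi_i=2\theta(i)/\pi$, and let $\mathcal B_a$ be the ball of radius $at$ about $c$.

Consider an edge $ij$ between active vertices with $\chi_i\ne\chi_j$. One of its centers, say $x_j$, lies in $\mathcal B_2$. In particular, there are at most $9^dm\Delta$ such edges.

Charge the edge to $a=j$ if $r_j\ge t$. Otherwise, charge it to an endpoint $a$ of larger radius. In both cases, $B_a$ meets $\mathcal B_3$. So $B_a\cap\mathcal B_5$ contains a ball of radius $s_a=\min(r_a,t)$. Also $|\chi_i-\chi_j|\le2s_a/t$, because $|\chi_i-\chi_j|\le\min\{1,(r_i+r_j)/t\}$.

By the ply condition, the charged vertices satisfy $\sum_as_a^d\le p(5t)^d$. Each is charged at most $\Delta$ times. Summing over these edges,
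$$
\sum|\chi_i-\chi_j|^d\le10^dp\Delta .
$$
Since $d\ge2$, Hölder's inequality gives
$$
\sum|\chi_i-\chi_j|^2\le Cm^{1-2/d}.\tag{A.3}
$$
The last stage contributes nothing, because its angles are all equal.

*Bias.* The map from the angles $(\theta_k)$ to the vector $u$ is the spherical coordinate map. Its partial derivatives are orthogonal and have norm at most one, so it is 1-Lipschitz.

Angles assigned to a vertex after its deactivation do not affect its vector. For a given edge, we may therefore set them equal to the angles of the other endpoint. It follows that
$$
\|u_i-u_j\|^2\le\sum_k\{\theta_k(i)-\theta_k(j)\}^2,
$$
where the sum is over the stages at which both endpoints are active.

In the dependency graph model, $W_{ii}=1$ and (A.3) now give
$$
b(W)\le\frac1n\sum_{\text{edges }ij}\|u_i-u_j\|^2\le Cm^{-2/d}.
$$
By Proposition 2.1, $R(\hat v_W)\le C\{m^{-2/d}+(m/n)^{1/2}\}$. The choice of $m$ gives the result. ∎
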